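\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\thick}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
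\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Residue Fields and the Fibers of the Comparison Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The perfect modules over an $E_2$-algebra $R$ over $\Z$ form a monoidal
triangulated category which need not be symmetric or even braided. We prove a
periodicity theorem for these categories: a point of the spectrum with a
residue field of positive characteristic is cut out, after central
localization, by iterated cones of self-maps. When $\pi_*R$ is noetherian we
deduce that any such residue field detects nilpotence on the Koszul object, and
that the corresponding fiber of Balmer's comparison map is a single point. This
proves the thick subcategory conjecture of Hovey, Palmieri and Strickland for
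$R$ at every prime where such a residue field exists. The proof attaches a Hopf
algebra to each finite cell complex and uses vanishing lines in its cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The thick $\tens$-ideals of a rigid tensor triangulated category $\K$ are
classified by its spectrum \cite{Bal05}. The first tool for computing that
space is the comparison map
\[
\rho:\Spc(\K)\longrightarrow\Spech(\pi_*\unit)
\]
of \cite{Bal10}, and the difficulty lies in its fibers. Sanders \cite{San13}
proposed to explore a fiber by taking cones of endomorphisms of the unit, then
cones of endomorphisms of the resulting objects, and so on. Nothing formal
guarantees that there are enough endomorphisms for this to succeed. For finite
spectra they are supplied by the periodicity theorem of Hopkins and Smith
\cite{HS98}, which has recently been extended to $G$-spectra \cite{BHLM}.

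Suppose that $\K$ is generated by its unit and that $\pi_*\unit$ is noetherian.
In this situation Hovey, Palmieri and Strickland \cite[Chapter~6]{HPS97}
conjectured that thick subcategories correspond to specialization closed sets
of primes, so that every fiber of $\rho$ is a point. The usual approach has two
steps: construct residue fields, and show that they detect nilpotence. When
$\pi_*\unit$ is suitably regular, the residue fields are Koszul objects and the
second step is easy \cite{Sha,DS}. Beyond the regular case, detection has been
obtained by building the fields with care out of $E_\infty$-cells; see Mathew
\cite{Mat} over $\mathbb{Q}$ and Riedel \cite{Rie} over $\mathbb{F}_2$.

We show that in positive residue characteristic the second step is automatic,
and that it needs no symmetry. Let $\K$ be the category of perfect modules over
an $E_2$-algebra $R$ over $\Z$. This is just enough structure to give $\K$ a
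tensor product. Let $\p$ be a homogeneous prime of $\pi_*R$ containing a prime
number. Suppose that there is a residue field at $\p$, that is, a ring object
$Y$ whose homotopy is a graded division ring of finite dimension over $k(\p)$.
After localizing at $\p$, we prove the following.
\begin{itemize}
\item \emph{Periodicity} (Theorem~\ref{thm:periodicity}). Every thick
subcategory on which $Y$ does not vanish contains a non-zero object obtained
from $\unit$ by repeatedly taking cones of self-maps that are nilpotent in
$Y$-homology. No finiteness is assumed of $\pi_*R$.
\item \emph{Nilpotence and thick subcategories} (Theorem~\ref{thm:main}). If
$\pi_*R$ is noetherian, then a map $X\to\unit$ vanishes in $Y$-homology if and
only if it is $\tens$-nilpotent on the Koszul object of $\p$. Every non-zero
thick subcategory contains that Koszul object, and $\rho^{-1}(\p)$ is a single
point.
\end{itemize}
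There is no restriction on the singularities, the nilpotent elements or the odd
part of $\pi_*R$.

The argument has three parts. Call a finite cell complex \emph{tight} if the
rank of its $Y$-homology equals its number of cells. First we show that every
map $X\to\unit$ which vanishes in $Y$-homology is killed by the inclusion of the
first cell of a tight complex. Next, the attaching maps of any cell complex
define a monoidal functor out of the derived category of comodules over an
explicit connected Hopf algebra. The category $\K$ may be periodic, but that
derived category has two useful gradings, and so it has vanishing lines.
Finally, we lower the vanishing line by taking cones of self-maps, and transport
the result back to $\K$.

The method of lowering vanishing lines is due to Hopkins and Smith. It was
developed for Hopf algebras by Palmieri \cite{Pal} and for graded $E_2$-algebras
by Randal-Williams \cite{RW}, whose work is the closest to ours.
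Proposition~\ref{prop:tower} is essentially a case of his Theorem~A. What is new
here is the passage, through tight complexes and their Hopf algebras, to
$E_2$-algebras with no auxiliary grading or connectivity.

These results fall short of the full conjecture. We use a $\Z$-linear model, we
do not treat residue characteristic zero, and residue fields do not always exist
(Example~\ref{ex:tate}). We also do not claim that our self-maps are
$\tens$-balanced in the sense of \cite{San13}.

\section{Monoidal triangulated categories}

Throughout, $R$ is an $E_2$-algebra over $\Z$. Its derived category $D(R)$ is
monoidal, with unit $\unit=R$, and $\K\subset D(R)$ is the thick subcategory
generated by $\unit$. We write $\pi_dX=[\Sigma^d\unit,X]$. The ring
$R_*=\pi_*\unit$ is graded-commutative and acts centrally on $D(R)$.

Objects of $\K$ have duals on both sides. We write $X^\vee$ for the dual with
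structure maps $\unit\to X\tens X^\vee$ and $X^\vee\tens X\to\unit$, so that
\begin{equation}\label{eq:dual}
[X^\vee,B]\cong\pi_0(X\tens B),\qquad [X,B]\cong\pi_0(B\tens X^\vee),
\end{equation}
naturally in $B\in D(R)$.

\begin{notation}
The thick subcategory generated by a collection $\mathcal E$ is written
$\thick{\mathcal E}$. Elements of graded groups are homogeneous, and self-maps
may have any degree.
\end{notation}

\begin{lemma}\label{lem:formal}
Let $h:X\to\unit$ be a morphism in $\K$ and let $v$ be a self-map of $V\in\K$.
\begin{enumerate}
\item Every thick subcategory of $\K$ is a two-sided $\tens$-ideal closed under
duals.
\item The objects $Z$ with $h^{\tens n}\tens Z=0$ for some $n$ form a thick
subcategory of $\thick{\cone(h)}$.
\item The objects $Z$ for which $v\tens Z$ is nilpotent form a thick
subcategory. If $v$ is nilpotent then $\thick{\cone(v)}=\thick{V}$.
\end{enumerate}
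\end{lemma}
\begin{proof}
Part (1) holds because $\unit$ generates $\K$ and $X^\vee$ is a summand of
$X^\vee\tens X\tens X^\vee$; the other dual is similar. For (2), take a triangle
$Z'\to Z\to Z''$ with $h^{\tens a}\tens Z'=0$ and $h^{\tens b}\tens Z''=0$. Then
$h^{\tens b}\tens Z$ factors through $Z'$, so $h^{\tens(a+b)}\tens Z$ factors
through $h^{\tens a}\tens Z'=0$. If $h^{\tens n}\tens Z=0$ then $Z$ is a summand
of $\cone(h^{\tens n})\tens Z$, which lies in $\thick{\cone(h)}$ by the
octahedral axiom. Part (3) is proved in the same way.
\end{proof}

The spectrum $\Spc(\K)$ consists of the proper thick subcategories $\cP$ such
that $X\tens Z\in\cP$ implies $X\in\cP$ or $Z\in\cP$. The sets
$\supp(X)=\{\cP\mid X\notin\cP\}$ form a basis of closed sets. The homogeneous
elements of the prime $\rho(\cP)$ are those $x\in R_*$ with $\cone(x)\notin\cP$.
See \cite{NVY} for these constructions in the absence of a symmetry.

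For a homogeneous prime $\p$, the localization $R_\p$ is again an $E_2$-algebra.
Its category $\K_\p$ of perfect modules is the idempotent completion of
$\K/\thick{\cone(x)\mid x\notin\p}$.

\begin{definition}
A \emph{cell complex} with $c$ cells is an object $X$ with a sequence
$0=X_0\to X_1\to\cdots\to X_c=X$ in which each cone $X_j/X_{j-1}$ is a
suspension of $\unit$. It is \emph{pointed} if $X_1=\unit$, and then
$\iota_X:\unit\to X$ denotes the first cell.
\end{definition}

Every object of $\K$ is a summand of a cell complex. Numbers of cells add under
cones, multiply under tensor products and are preserved by duals. If $T$ and
$T'$ are pointed then $T\tens T'$ is pointed by $\iota_T\tens\iota_{T'}$.

\section{Residue fields and tight complexes}

\begin{definition}
Let $\p\in\Spech(R_*)$, with graded residue field $k(\p)$. A \emph{residue field
at $\p$} is an associative unital ring object $Y$ of $D(R)$ such that $\pi_*Y$
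is a graded division ring, the kernel of $R_*\to\pi_*Y$ is $\p$, and $\pi_*Y$
has finite dimension over $k(\p)$. Its \emph{characteristic} is that of $k(\p)$.
\end{definition}

No coherence or commutativity is required of the multiplication on $Y$. A
residue field at $\p$ is also one for $R_\p$. \emph{For the rest of this section
we assume that $R_*$ is graded-local and fix a residue field $Y$ at its maximal
ideal.}

\begin{notation}
Put $Y_*X=\pi_*(X\tens Y)$, and let $r(X)$ be its dimension as a right module
over $\pi_*Y$. The unit of $Y$ is written $1_Y$.
\end{notation}

Choosing a basis of $Y_*X$ identifies $X\tens Y$, as a right $Y$-module, with a
sum of $r(X)$ suspensions of $Y$. Hence $r(X\tens Z)=r(X)r(Z)$, and $Y_*f=0$
implies $f\tens Y=0$. In particular a map $h:X\to\unit$ has $Y_*h=0$ if and only
if $1_Y\circ h=0$. By \eqref{eq:dual},
\[
Y_*X\cong[X^\vee,Y]_*\cong\Hom_{\pi_*Y}(Y_*X^\vee,\pi_*Y).
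\]
Comparing dimensions over $k(\p)$ gives $r(X^\vee)=r(X)$.

\begin{definition}
A cell complex $X$ with $c$ cells has $r(X)\le c$. It is \emph{tight} if
$r(X)=c$. An element $f\in\pi_*Z$ is \emph{null} if $f\tens1_Y=0$. It is
\emph{negligible} if $f\tens\iota_T=0$ for some pointed tight complex $T$.
\end{definition}

Tensor products and duals of tight complexes are tight, as are the quotients
$X/X_j$ of a tight complex. Our aim is to show that null elements are
negligible.

\begin{lemma}\label{lem:null}
If $X$ is tight then every null element $f\in\pi_*X$ is negligible.
\end{lemma}
\begin{proof}
Suspending $X$, we may assume that $f$ has degree zero. Under \eqref{eq:dual} it
corresponds to a map $h:X^\vee\to\unit$, and $f\tens u$ corresponds to $u\circ h$
for every $u:\unit\to B$. Thus $Y_*h=0$. So $T=\cone(h)$ is a pointed tight
complex, and $\iota_T\circ h=0$.
\end{proof}

\begin{lemma}\label{lem:split}
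If $X$ is tight and $f\in\pi_0X$ is not null, then there is a pointed tight
complex $T$ and a map $g:X\to T$ with $g\circ f=\iota_T$.
\end{lemma}
\begin{proof}
Let $j\ge1$ be least such that the image of $f$ in $X/X_j$ is null. Some
suspension $U$ of $X/X_{j-1}$ is a pointed tight complex. Write $\iota=\iota_U$
and let $t\in\pi_*U$ be the image of $f$. By the choice of $j$ we have
$t\tens1_Y=\iota\tens a$ for some non-zero $a\in\pi_*Y$. Hence
$t\tens b=\iota\tens ab$ for all $b\in\pi_*Y$. This equation remains true when
copies of $\iota$ are inserted between the two factors, so by induction
\[
\iota^{\tens(n-i)}\tens t^{\tens i}\tens1_Y=\iota^{\tens n}\tens a^i
\qquad(0\le i\le n).
\]
Since $a$ is invertible and algebraic over $k(\p)$, there is a homogeneous
relation $\sum_{i=1}^nc_ia^i=1$ with $c_i\in R_*$. Put
$q=\sum_{i=1}^nc_i\,\iota^{\tens(n-i)}\tens t^{\tens(i-1)}$. Then
$q\tens t-\iota^{\tens n}$ is a null element of the tight complex $U^{\tens n}$.
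By Lemma~\ref{lem:null} there is a pointed tight $T'$ with
\[
q\tens t\tens\iota_{T'}=\iota^{\tens n}\tens\iota_{T'}.
\]
The left side is the image of $f$ under a map $X\to U^{\tens n}\tens T'$, so we
may take $T=U^{\tens n}\tens T'$.
\end{proof}

\begin{proposition}\label{prop:negligible}
For every $X\in\K$, every null element of $\pi_*X$ is negligible. Consequently,
if $h:X\to\unit$ is a morphism of $\K$ with $Y_*h=0$, then $\iota_T\circ h=0$
for some pointed tight complex $T$.
\end{proposition}
\begin{proof}
Choose a totally ordered set $J$ of representatives for the pointed tight
complexes, and order $\Z\times J$ lexicographically. For a finite subset
$S\subset\Z\times J$, let $T_S$ be the ordered tensor product of the
corresponding complexes. Inserting first cells makes the $T_S$ a filtered
system, so
\[
W(X)=\colim_S\pi_*(X\tens T_S)
\]
is a homological functor on $\K$. An element of $\pi_*X$ maps to zero in $W(X)$
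exactly when it is negligible. For any $S$ and any $T\in J$ there is an index of
type $T$ preceding all of $S$. Therefore inserting $\iota_T$ between $X$ and
$T_S$ does not change a class in $W(X)$.

We claim that every cell complex $X$ admits a map $\varphi:X\to X'$, with $X'$
tight, for which $W(\varphi)$ is injective. We induct on the number of cells.
After a suspension, $X=\cone(e)$ for some $e:\unit\to Z$, where $Z$ already
admits such a map $\varphi:Z\to Z'$. Put $e'=\varphi e$ and choose a morphism of
triangles, giving a map $\cone(e)\to\cone(e')$.

Suppose first that $e'$ is null. Then $\cone(e')$ is tight. By
Lemma~\ref{lem:null} we have $e'\tens\iota_T=0$ for some $T$, so $W(e')=0$ and
hence $W(e)=0$. Comparing the two short exact sequences shows that
$W(\cone(e))\to W(\cone(e'))$ is injective, as required.

Suppose now that $e'$ is not null, and choose $g:Z'\to T$ with $ge'=\iota_T$ by
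Lemma~\ref{lem:split}. If $e'\tens w=0$ for some $w\in\pi_*T_S$, then
$\iota_T\tens w=0$. Hence $W(e')$ is injective, and so is $W(e)$. It follows
that
\[
W(\cone(e))=W(Z)/W(\unit)\longrightarrow W(Z')/W(\unit)=W(\cone(e'))
\]
is injective. Consider
\[
\psi=e'\tens Z'-Z'\tens e':Z'\longrightarrow Z'\tens Z'.
\]
Its target is tight, and $\psi e'=0$, so $\psi$ factors through $\cone(e')$. Let
$a\in\pi_*(Z'\tens T_S)$ be killed by $\psi\tens T_S$. Applying
$Z'\tens g\tens T_S$ gives
\[
e'\tens\big((g\tens T_S)a\big)=(Z'\tens\iota_T\tens T_S)a.
\]
The right side represents the class of $a$, and the left side lies in the image
of $W(e')$. So $W(\cone(e'))\to W(Z'\tens Z')$ is injective, and the claim is
proved.

The claim passes to summands of cell complexes. If $f\in\pi_*X$ is null then
$\varphi f$ is negligible by Lemma~\ref{lem:null}, so $f$ maps to zero in
$W(X)$. The last assertion follows from \eqref{eq:dual}, since every object of
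$\K$ is a dual.
\end{proof}

\section{The Hopf algebra of a cell complex}\label{sec:hopf}

Fix a prime number $p$ and put $k=\Fp$. Let $T$ be a pointed cell complex with
cells of dimensions $d_0=0,d_1,\dots,d_c$, where $c\ge1$.

\begin{definition}
Let $H$ be the free associative $k$-algebra on symbols $x_{ij}$ for
$0\le i<j\le c$, where $x_{ij}$ has \emph{weight} $j-i$ and \emph{degree}
$d_j-d_i$. Put $x_{ii}=1$ and
\[
\Delta(x_{ij})=\sum_{i\le l\le j}x_{il}\tens x_{lj}.
\]
With the Koszul sign rule for the degree, $H$ is a Hopf algebra which is
connected and of finite type with respect to the weight. A \emph{comodule} will
mean a finite-dimensional right $H$-comodule graded by weight and degree. Let
$\D$ be the bounded derived category of comodules.
\end{definition}

The \emph{standard comodule} $M$ has basis $e_0,\dots,e_c$, with $e_j$ in weight
$j$ and degree $d_j$, and coaction $e_j\mapsto\sum_{i\le j}e_i\tens x_{ij}$. The
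vector $e_0$ spans a copy of $k$.

Let $\bar R=R\tens^L_\Z k$, an $E_2$-algebra over $k$, and let $\bar\K$ be its
category of perfect modules. Extension of scalars $q^*:\K\to\bar\K$ is monoidal.
Its right adjoint $q_*$ takes values in $\K$, because $q_*\unit=\cone(p)$. There
are projection formulas
\begin{equation}\label{eq:projection}
X\tens q_*U\cong q_*(q^*X\tens U),\qquad q_*U\tens X\cong q_*(U\tens q^*X).
\end{equation}
The functor $q^*q_*$ is the tensor product with the $k$-bimodule
$k\tens^L_\Z k$, which is an extension of $k$ by $\Sigma k$. Hence
$q^*q_*U\in\thick{U}$.

\begin{proposition}\label{prop:realization}
There is an exact monoidal functor $F:\D\to\bar\K$ which sends one-dimensional
comodules to suspensions of $\unit$ and sends $k\to M$ to $q^*\iota_T$.
\end{proposition}
\begin{proof}
We use the standard model of $E_2$-algebras over $k$ as brace algebras
\cite{MS}. Let $\bar R_+=k\oplus\bar R$ and let
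$B=\bigoplus_{n\ge0}(\Sigma\bar R)^{\tens n}$ be its bar construction, with
canonical twisting cochain $\tau:B\to\bar R$. The braces make $B$ a dg
bialgebra; see \cite{GV} or \cite[Section~1]{You}. Writing $\Omega$ for the
cobar construction, the product of $B$ gives the zigzag of dg algebras
\[
\bar R_+\tens\bar R_+\xleftarrow{\ \sim\ }\Omega(B\tens B)
\longrightarrow\bar R_+,
\]
which is the multiplication of the $E_2$-structure.

A finite-dimensional dg $B$-comodule $N$ defines a perfect module
$N\tens^\tau\bar R$. The tensor product of perfect modules is their external
product followed by extension of scalars along the multiplication. For two
comodules $N,N'$, the external product is induced from the twisted complex
$(N\tens N')\tens^\tau\Omega(B\tens B)$, and extending scalars gives
$(N\tens N')\tens^\tau\bar R$. Thus $N\mapsto N\tens^\tau\bar R$ is monoidal. It
takes short exact sequences to triangles.

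By induction on the cells, $q^*T$ is isomorphic, compatibly with its first cell,
to a free graded $\bar R$-module on $e_0,\dots,e_c$ with differential twisted by
a strictly upper triangular matrix $(\delta_{ij})$. This module is
$N\tens^\tau\bar R$, where $N=\bigoplus ke_j$ has zero differential and coaction
\[
e_j\mapsto\sum_{i\le j}e_i\tens b_{ij},\qquad b_{jj}=1,\qquad
b_{ij}=\sum_{i<i_1<\cdots<i_n<j}\pm[\delta_{ii_1}|\cdots|\delta_{i_nj}].
\]
The coaction is a chain map and is coassociative. So the $b_{ij}$ are cycles and
$\Delta b_{ij}=\sum_l b_{il}\tens b_{lj}$. Since $H$ is free, $x_{ij}\mapsto
b_{ij}$ defines a map of dg bialgebras $H\to B$. Define $F$ by totalizing a
complex of $H$-comodules, forgetting the weight, corestricting to $B$ and
applying $-\tens^\tau\bar R$.
\end{proof}

\begin{notation}
For $U\in\D$, let $U(w,d)$ be $U$ with weights raised by $w$ and degrees raised
by $d$. Put $\Ext^{s,w}(U,V)=\bigoplus_d\Hom_\D(U(w,d),V[s])$. Let
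$G=q_*F:\D\to\K$.
\end{notation}

\begin{lemma}\label{lem:tight}
Suppose that $T$ is tight with respect to a residue field $Y$ of characteristic
$p$. If $v\in\Ext^{s,w}(V,V)$ with $s>0$, then $Y_*G(v)$ is nilpotent.
\end{lemma}
\begin{proof}
We first show that $r(GN)=2\dim N$ for every comodule $N$. We have
$r(Gk)=r(\cone(p))=2$, and all composition factors of $N$ are one-dimensional,
so $r(GN)\le2\dim N$. By subadditivity of $r$, equality for $N$ implies equality
for all its subquotients. Equality holds for $M^{\tens n}$, because
$G(M^{\tens n})\cong T^{\tens n}\tens\cone(p)$ and $T$ is tight.

For fixed $i$, the assignment $e_j\mapsto x_{ij}$ (zero for $j<i$) is a comodule
map from a shift of $M$ to $H$. Multiplying such maps shows that $H$ is a sum of
images of shifts of tensor powers of $M$. Since $N$ embeds in a finite sum of
shifts of $H$, it is a subquotient of a finite sum of shifts of tensor powers of
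$M$. This proves the equality.

It follows that $Y_*G$ takes short exact sequences of comodules to short exact
sequences. So it kills every morphism $N\to N'[1]$ between comodules.

Now any morphism from $U\in\D^{\ge a}$ to $U'\in\D^{\le a}$ factors through an
object $N[-a]$ with $N$ a comodule. Indeed, represent it by a chain map into a
complex which vanishes in degrees above $a$. It factors through the brutal
truncation of its source in degrees at most $a$, and that truncation has
cohomology only in degree $a$. Applying this twice, any morphism from
$\D^{\ge a}$ to $\D^{\le a-1}$ factors through a morphism $N[-a]\to N'[1-a]$.
Since $V$ is bounded and $s>0$, a high power of $v$ is of this form.
\end{proof}

\section{Vanishing lines}

We keep the notation of Section~\ref{sec:hopf}. Apart from the extra grading by
degree and its signs, the next result is \cite[Theorem~A]{RW} for the cobar
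construction of $H$. We give a proof in the form we need.

\begin{proposition}\label{prop:tower}
For every $\eps>0$ there are objects $U_0=k,U_1,\dots,U_m$ of $\D$ and self-maps
$u_i\in\Ext^{s_i,w_i}(U_{i-1},U_{i-1})$ such that
\begin{enumerate}
\item $U_i=\cone(u_i)$ and $s_i>\eps w_i>0$;
\item for some constant $b$, we have $\Ext^{s,w}(U_m,U_m)=0$ whenever
$s>\eps w+b$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ell$ denote word length in the $x_{ij}$. The coproduct of $H$ does not
decrease length, and the associated graded Hopf algebra is the tensor algebra on
primitive generators $x_{ij}$. It is therefore the restricted enveloping algebra
of its primitives \cite{MM}. By the Poincar\'e--Birkhoff--Witt theorem it is
isomorphic, as a coalgebra graded by weight, degree and length, to the
commutative Hopf algebra
\[
H'=\bigotimes_\alpha k[y_\alpha]/(y_\alpha^{n_\alpha}).
\]
Here $y_\alpha$ is primitive, with $n_\alpha=2$ if its degree is odd and
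$n_\alpha=p$ otherwise. There are finitely many $y_\alpha$ in each weight.

Let $E=\Ext_{H'}(k,k)$, with tridegrees $(s,w,\ell)$. A factor with
$n_\alpha=2$ contributes a polynomial generator of tridegree
$(1,w_\alpha,\ell_\alpha)$. A factor with $n_\alpha>2$ contributes an exterior
generator of that tridegree and a polynomial generator of tridegree
$(2,pw_\alpha,p\ell_\alpha)$. For odd $p$, the polynomial generators have even
total degree. Call $s/w$ the \emph{slope} of a generator. Only finitely many
generators have slope above any given positive number. List the polynomial
generators as $z_1,z_2,\dots$ by decreasing slope, breaking ties by decreasing
$\ell/w$. Let $z_1,\dots,z_m$ be those of slope greater than $\eps$.

Identify $\D$ with the category of finite twisted complexes over the cobar
algebra $\Omega H$, graded by weight and degree. This algebra is filtered by
length, with associated graded $\Omega H'$. A filtered twisted complex $U$ has
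an associated graded $\gr U$ in the derived category of $H'$-comodules. That
category is monoidal, so $E$ acts centrally on it. The endomorphism dg algebra
of $U$ is finite-dimensional in each bidegree $(s,w)$. We thus have a convergent
multiplicative spectral sequence
\[
E_1=\Ext_{H'}(\gr U,\gr U)\Longrightarrow\Ext(U,U),
\]
in which $d_n$ has tridegree $(1,0,n)$.

We construct filtered twisted complexes $U_i$ such that $\gr U_i$ is the Koszul
object on powers $z_1^{N_1},\dots,z_i^{N_i}$. Suppose that $U_i$ is given. Then
$\Ext_{H'}(k,\gr U_i)=E/(z_1^{N_1},\dots,z_i^{N_i})$, and $\gr U_i$ is built
from finitely many shifts of $k$. So there is a finite set $\Gamma$ of
tridegrees with the following property.
\begin{itemize}
\item[$(*)$] Every tridegree in which the $E_1$-page for $U_i$ is non-zero has
the form $\gamma+\deg\mu$, with $\gamma\in\Gamma$ and $\mu$ a non-zero monomial
in the exterior generators and the $z_j$ with $j>i$.
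\end{itemize}

Let $z=z_{i+1}$ have tridegree $(\sigma,\omega,\lambda)$. We claim that there is
a bound $n_0$, independent of $N$, such that $E_1$ vanishes in tridegree
$(N\sigma+1,N\omega,N\lambda+n)$ for $n>n_0$. Suppose that this tridegree equals
$\gamma+\deg\mu$. Write $\mu=\mu'\mu''$, where $\mu'$ collects the polynomial
generators of slope exactly $\sigma/\omega$. The linear function
$\phi=s-(\sigma/\omega)w$ vanishes on $\mu'$, so $\phi(\mu'')=1-\phi(\gamma)$ is
bounded. There is $\eta>0$ such that $\phi\le-\eta w$ on every generator that
can occur in $\mu''$, except for finitely many exterior generators, each of
which occurs at most once. Hence the weight of $\mu''$ is bounded, and so is its
length. By our tie-breaking rule,
\[
\ell(\mu')\le(\lambda/\omega)\,w(\mu')\le N\lambda-(\lambda/\omega)\,w(\gamma).
\]
Thus $n=\ell(\gamma)+\ell(\mu')+\ell(\mu'')-N\lambda$ is bounded above, as
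claimed.

If $z^N\cdot\mathrm{id}$ survives to $E_n$ then it is central there, so its
$p$th power is a $d_n$-cycle. Therefore $z^{p^{n_0}}\cdot\mathrm{id}$ survives
to $E_{n_0+1}$, and by the claim it is a permanent cycle. Let $u_{i+1}$ be a
filtered cocycle representing it and put $U_{i+1}=\cone(u_{i+1})$. Then
$\gr U_{i+1}$ is the next Koszul object.

This constructs $U_m$ and proves (1). Part (2) follows from $(*)$, since the
$z_j$ with $j>m$ have slope at most $\eps$ and only finitely many exterior
generators have larger slope.
\end{proof}

\begin{corollary}\label{cor:tower}
Take $\eps<1/c$, and let $\theta:(M/k)[-1]\to k$ be the fiber of $k\to M$. Then
$\theta^{\tens n}\tens U_m=0$ for large $n$, and each $u_i\tens U_m$ is
nilpotent.
\end{corollary}
\begin{proof}
The object $(M/k)^{\tens n}\tens U_m$ is an iterated extension of objects
$U_m(w,d)$ with $w\le cn$. So the group containing $\theta^{\tens n}\tens U_m$
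is zero once $n>\eps cn+b$. The object $U_{i-1}\tens U_m$ is built from finitely
many shifts of $U_m$, so its self-extensions also have a vanishing line of slope
$\eps$. High powers of $u_i\tens U_m$ lie above that line.
\end{proof}

\section{Periodicity}

In this section $R_*$ is graded-local and $Y$ is a residue field of
characteristic $p>0$ at its maximal ideal. We do not assume that $R_*$ is
noetherian.

\begin{definition}
A \emph{Moore object} for $Y$ is the last term $V=V_n$ of a sequence
$\unit=V_0,V_1,\dots,V_n$ in $\K$, where $V_i$ is the cone of a self-map $v_i$
of $V_{i-1}$ for which both $Y_*v_i$ and $v_i\tens V$ are nilpotent.
\end{definition}

A nilpotent endomorphism of a non-zero vector space is not invertible. Hence
$r(V)\ne0$ for every Moore object $V$.

\begin{theorem}\label{thm:periodicity}
Let $h:X\to\unit$ be a morphism of $\K$ and let $Z\in\K$.
\begin{enumerate}
\item If $Y_*h=0$ then $h^{\tens n}\tens V=0$ for some $n$ and some Moore object
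$V$.
\item If $Y_*Z\ne0$ then $\thick{Z}$ contains a Moore object.
\item If $Y_*Z=0$ then $Z\tens V=0$ for some Moore object $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume $h\ne0$. By Proposition~\ref{prop:negligible}, $h$ factors
through the fiber $h_T$ of $\iota_T$ for some pointed tight complex $T$, which
has at least two cells. Apply Section~\ref{sec:hopf} to $T$, take the tower of
Corollary~\ref{cor:tower}, and consider
\[
\unit,\quad\cone(p)=GU_0,\quad GU_1,\quad\dots,\quad GU_m=V.
\]
The self-maps in this sequence are $p$ and the $G(u_i)$. The map $p$ is zero in
$Y$-homology, and it is nilpotent on $V\in\thick{\cone(p)}$. Each $Y_*G(u_i)$ is
nilpotent by Lemma~\ref{lem:tight}. By \eqref{eq:projection},
\[
G(u_i)\tens V\cong q_*\big(F(u_i)\tens q^*q_*FU_m\big).
\]
This is nilpotent by Corollary~\ref{cor:tower} and Lemma~\ref{lem:formal}(3),
since $q^*q_*FU_m\in\thick{FU_m}$. So $V$ is a Moore object. Finally
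$F(\theta)\cong q^*h_T$, and therefore
\[
h_T^{\tens n}\tens V\cong q_*F(\theta^{\tens n}\tens U_m)=0
\]
for large $n$. Hence $h^{\tens n}\tens V=0$.

(2) Let $\eta:\unit\to Z\tens Z^\vee$ be the coevaluation. The map
$\eta\tens Z\tens Y$ is a non-zero split monomorphism, and it is a sum of
suspensions of $\eta\tens Y$. So $Y_*\eta$ is non-zero, hence injective. Thus
(1) applies to the fiber $h$ of $\eta$, and the resulting Moore object lies in
$\thick{Z\tens Z^\vee}\subset\thick{Z}$ by Lemma~\ref{lem:formal}.

(3) Apply (1) to the evaluation $h:Z^\vee\tens Z\to\unit$, whose source has rank
zero. Since $Z\tens h$ is a split epimorphism, so is $Z\tens h^{\tens n}\tens V$.
This map is zero, so its target $Z\tens V$ is zero.
\end{proof}

\begin{corollary}
The intersection of the supports of all Moore objects for $Y$ is the single
point $\cP_Y=\{Z\in\K\mid Y_*Z=0\}$ of $\Spc(\K)$.
\end{corollary}
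\begin{proof}
The subcategory $\cP_Y$ is prime because $r$ is multiplicative, and it contains
no Moore object. A prime containing no Moore object is contained in $\cP_Y$ by
(2) and contains $\cP_Y$ by (3).
\end{proof}

\section{Noetherian results}

Assume now that $R_*$ is noetherian. For a sequence $x_1,\dots,x_e$ generating a
homogeneous ideal, call $C=\cone(x_1)\tens\cdots\tens\cone(x_e)$ a \emph{Koszul
object} of that ideal. In the next two results $R_*$ is graded-local and $C$ is
a Koszul object of its maximal ideal. Graded morphism groups in $\thick{C}$ then
have finite length over $R_*$.

The first result is a form of Zariski connectedness; compare \cite{San25} in the
symmetric case.

\begin{lemma}\label{lem:connected}
If $\thick{C}=\thick{A,B}$ and $A\tens B=0$, then $A=0$ or $B=0$.
\end{lemma}
\begin{proof}
We have $\thick{A}\tens\thick{B}=0$. By \eqref{eq:dual} and
Lemma~\ref{lem:formal}(1), there are no non-zero morphisms between $\thick{A}$
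and $\thick{B}$ in either direction. So each $Z\in\thick{C}$ splits functorially
as $Z'\oplus Z''$, with $Z'\in\thick{A}$ and $Z''\in\thick{B}$.

Let $C_n$ be the Koszul object on $x_1^n,\dots,x_e^n$, and let
$\widehat\unit=\holim_nC_n$ be the homotopy limit of the usual inverse system.
As $R_*$ is noetherian, the higher Koszul homology of this system is pro-zero.
So $\pi_*\widehat\unit$ is the graded completion $\widehat R_*$. By flatness,
$\pi_*(X\tens\widehat\unit)\cong\pi_*X\tens_{R_*}\widehat R_*$ for $X\in\K$, and
in particular $C\tens\widehat\unit\cong C$.

An $R_*$-linear endomorphism of $\widehat R_*$ is continuous, hence
$\widehat R_*$-linear. Since $\widehat R_*$ is graded-local, it is
indecomposable as a graded $R_*$-module. So one summand of
$\widehat\unit=\holim C_n'\oplus\holim C_n''$ is zero, say the second. Then
$C\cong\holim(C\tens C_n')$, and so $[B,C]_*=0$. As $B\in\thick{C}$, we get
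$B=0$.
\end{proof}

\begin{proposition}\label{prop:moore}
Let $Y$ be a residue field of positive characteristic at the maximal ideal. Then
$C\in\thick{V}$ for every Moore object $V$.
\end{proposition}
\begin{proof}
Let $V=V_n$ be built from self-maps $v_1,\dots,v_n$, and put $Z_i=C\tens V_i$.
The graded endomorphism ring of $Z_{i-1}$ has finite length and $\K$ is
idempotent complete. Fitting's lemma therefore gives $Z_{i-1}=A_i\oplus B_i$,
with $C\tens v_i$ invertible on $A_i$ and nilpotent on $B_i$. The cone of
$C\tens v_i$ is $Z_i$, so $\thick{Z_i}=\thick{B_i}$. With $A=\bigoplus_iA_i$ we
obtain
\[
\thick{C}=\thick{A,Z_n}.
\]
The map $C\tens v_i\tens V$ is both nilpotent and invertible on $A_i\tens V$.
Hence $A\tens V=0$, and so $A\tens Z_n=0$, since $Z_n\in\thick{V}$. On the other
hand $r(Z_n)=2^e\,r(V)\ne0$. Lemma~\ref{lem:connected} gives $A=0$, and so
$C\in\thick{Z_n}\subset\thick{V}$.
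\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be an $E_2$-algebra over $\Z$ with $R_*$ noetherian. Let $Y$ be a
residue field of positive characteristic at $\p\in\Spech(R_*)$, and let $C$ be a
Koszul object of $\p$.
\begin{enumerate}
\item A morphism $h:X\to\unit$ of $\K_\p$ has $Y_*h=0$ if and only if
$h^{\tens n}\tens C=0$ in $\K_\p$ for some $n$.
\item Every non-zero $Z\in\K_\p$ satisfies $Y_*Z\ne0$ and $C_\p\in\thick{Z}$.
\item The fiber of $\rho:\Spc(\K)\to\Spech(R_*)$ over $\p$ is the single point
\[
\{Z\in\K\mid Y_*Z=0\}=\{Z\in\K\mid(\pi_*Z)_\p=0\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2) we replace $R$ by $R_\p$. If $Y_*h=0$ then $h$ is
$\tens$-nilpotent on a Moore object by Theorem~\ref{thm:periodicity}. It is then
$\tens$-nilpotent on $C$ by Proposition~\ref{prop:moore} and
Lemma~\ref{lem:formal}(2). If $Y_*h\ne0$ then $h\tens Z\tens Y$ is a split
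epimorphism for every $Z\in\K$. Hence $h^{\tens n}\tens C\tens Y$ is a split
epimorphism onto $C\tens Y\ne0$. This proves (1).

If $Y_*Z=0$ then $Z\tens C=0$ by Theorem~\ref{thm:periodicity}(3) and
Proposition~\ref{prop:moore}. Nakayama's lemma, applied to one generator of $\p$
at a time, gives $Z=0$. If $Y_*Z\ne0$ then $C\in\thick{Z}$ by
Theorem~\ref{thm:periodicity}(2) and Proposition~\ref{prop:moore}. This proves
(2), and with it the equality in (3).

The displayed subcategory is a prime over $\p$. Let $\cP$ be any prime over
$\p$. It contains $\cone(x)$ for all $x\notin\p$, and it does not contain $C$.
If $Z_\p=0$ then $Z\in\thick{\cone(x)\mid x\notin\p}\subset\cP$. If $Z_\p\ne0$
then $C\in\thick{Z,\cone(x)\mid x\notin\p}$ by (2), so $Z\notin\cP$.
\end{proof}

\begin{corollary}\label{cor:classification}
Suppose that $R_*$ is noetherian and that each homogeneous prime has a residue
field of positive characteristic. Then $\rho$ is a homeomorphism, and
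\[
\mathcal V\longmapsto\{X\in\K\mid\Supp\pi_*X\subset\mathcal V\}
\]
is a bijection from the specialization closed subsets of $\Spech(R_*)$ to the
thick subcategories of $\K$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(3), $\rho$ is a bijection taking $\supp(X)$ to
$\Supp\pi_*X$. Koszul objects realize all closed subsets, so $\rho$ is a
homeomorphism. Since closed subsets have finitely many irreducible components,
it remains to show that $\Supp\pi_*X\subset\Supp\pi_*Z$ implies $X\in\thick{Z}$.

Suppose not. Among the homogeneous ideals having a Koszul object $C$ with
$X'=C\tens X\notin\thick{Z}$, choose a maximal one, $\p$. On the non-zero object
$X'$ of $\K/\thick{Z}$, elements of $\p$ act nilpotently. Elements outside $\p$
act invertibly, by maximality. So $\p$ is prime. Either $X_\p=0$ or $Z_\p\ne0$,
and in both cases Theorem~\ref{thm:main}(2) gives $X'_\p\in\thick{Z_\p}$. Thus
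$X'\in\thick{Z,\cone(x)\mid x\notin\p}$. But in $\K/\thick{Z}$ we have
$[\cone(x),X']_*=0$ for $x\notin\p$. Hence $X'=0$ there, a contradiction.
\end{proof}

\section{Examples}

\begin{example}
Let $R_*$ be graded-local and artinian, with residue field of positive
characteristic. Suppose that $R$ has an augmentation, that is, a map of
$E_2$-algebras to an algebra whose homotopy is that residue field. Then $\unit$
generates the same thick subcategory as the Koszul object. By
Theorem~\ref{thm:main}, every non-zero perfect module generates $\K$, and every
map $X\to\unit$ killed by the augmentation is $\tens$-nilpotent. This applies to
periodic algebras, where one cannot argue with a top or bottom homotopy group.
\end{example}

\begin{example}
Let $R$ be the Hochschild cochain algebra of a dg category over $\Fp$, and assume
that $R_*$ is noetherian. Then $\K$ is the thick subcategory of bimodules
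generated by the diagonal. The endomorphism algebra of any object is an
associative $R$-algebra. So an object whose graded endomorphism ring is a graded
division ring, finite over $R_*$, supplies a residue field. For instance, this
holds for an exceptional object of a two-periodic category. The fiber of $\rho$
over the corresponding prime is a point, and a bimodule in $\K$ vanishes at that
prime exactly when it annihilates the object.
\end{example}

\begin{example}
Let $R\to S$ be a map of $E_2$-algebras over $\Fp$. Suppose that $R_*$ is
noetherian, that $S_*$ is regular and concentrated in even degrees, and that
$R_*\to S_*$ is finite with nilpotent kernel. Every prime $\p$ of $R_*$ lies
under a prime $\mathfrak q$ of $S_*$. Hahn and Wilson \cite{HW} show that the
quotient of an even $E_2$-ring by any sequence of elements is an associative
algebra over it. The quotient of $S_{\mathfrak q}$ by a regular system of
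parameters is therefore a residue field at $\p$, and
Corollary~\ref{cor:classification} classifies the thick subcategories of $\K$.
No descent hypothesis on $R\to S$ is needed. That extension of scalars to $S$
kills no non-zero perfect module is part of the conclusion.
\end{example}

\begin{example}\label{ex:tate}
Let $p$ be odd and let $R$ be the Tate cochain algebra of the cyclic group $C_p$
over $\Fp$, so that $\K$ is the stable module category of $\Fp C_p$. Its
Grothendieck group is $\Z/p$, generated by the class of $\unit$. For a residue
field, the parity of $r(X)$ would be additive on triangles, and would give a
non-zero homomorphism $\Z/p\to\Z/2$. So no residue field exists, although
$\Spc(\K)$ is a point. Our method does not decide whether the fiber of $\rho$ is
always a point over primes without a residue field.
\end{example}

\end{document}
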